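\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\lde}{L^2(\rr^n)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\large\textbf{EXPONENTIAL DECAY OF ELLIPTIC QUADRATIC SEMIGROUPS\\ FROM THE UNCERTAINTY PRINCIPLE}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
\textbf{Abstract.} We give a short proof of a theorem of K.~Pravda-Starov: if a complex quadratic form is elliptic and its real part is non-positive without vanishing identically, then the semigroup generated by its Weyl quantization decays exponentially in norm. The proof combines the energy identity, a family of first-order operators mapping solutions to solutions, and Heisenberg's inequality. It treats all cases at once, gives explicit constants, and needs no symplectic reduction, spectral theory or subelliptic estimate.

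\medskip
\noindent
\textbf{Key words.} quadratic differential operators, contraction semigroups, exponential decay, uncertainty principle.

\medskip
\noindent
\textbf{2020 AMS Subject Classification.} 47D06, 47F05.

\section{Basic facts about elliptic quadratic differential operators}

This note is about the operators $q^w$ obtained by Weyl quantization of quadratic forms $q:\rr^n_x\times\rr^n_\xi\to\cc$, $n\geq 1$, which are \textit{elliptic}, meaning that the origin is their only real zero. For a polynomial $p$ of degree at most two, $p^w$ is the differential operator obtained by replacing $\xi_k$ with $D_k=-i\partial_{x_k}$, with the rule that $x_j\xi_k$ becomes $\frac12(x_jD_k+D_kx_j)$. Its formal adjoint is $\bar p^{\,w}$, and $(\ell^2)^w=(\ell^w)^2$ for every linear form $\ell$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $\lde$, and we set
$$B=\big\{u\in\lde : x^\mu D^\nu u\in\lde \text{ for } |\mu|+|\nu|\leq 2\big\}.$$
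With its natural norm, $B$ is a Hilbert space in which the Schwartz space $\mathcal S(\rr^n)$ is dense. The only result on quadratic operators that we quote is the classical description of their domain by global elliptic regularity (\cite[\S 25]{shubin}; see also \cite[Section~1.1]{HPS}): for every elliptic quadratic form $q$,
\begin{equation}\label{domain}
\big\{u\in\lde : q^wu\in\lde\big\}=B,
\end{equation}
where $q^wu$ is taken in the sense of distributions. This fact does not involve $\re q$. It holds equally for $i(|x|^2+|\xi|^2)$, which generates a unitary group. We denote by $Q$ the operator $q^w$ with domain $B$. It is closed by (\ref{domain}), so the open mapping theorem shows that its graph norm is equivalent to the norm of $B$.

Let $V$ be the $2n$-dimensional complex vector space of the operators
$$A=\alpha\cdot x+\beta\cdot D,\qquad \alpha,\beta\in\cc^n.$$
They are bounded from $B$ to $\lde$, and the formal adjoint $A^*=\bar\alpha\cdot x+\bar\beta\cdot D$ is again in $V$. For $p$ of degree at most two, one checks on monomials that
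\begin{equation}\label{comm}
[p^w,A]=-i\,(\alpha\cdot\partial_\xi p-\beta\cdot\partial_x p)^w,
\end{equation}
commutators being computed as differential operators. Thus the commutator of two elements of $V$ is a complex number, and $\ad Q:A\mapsto[Q,A]$ is a linear map from $V$ to $V$. Applying (\ref{comm}) twice differentiates $q$ twice in the direction $(-\beta,\alpha)$, which gives
\begin{equation}\label{double}
\big[[Q,A],A\big]=-2\,q(-\beta,\alpha).
\end{equation}

\section{The contraction semigroup and its decay}

Let $q$ be elliptic with $\re q\leq 0$. Write $-\re q=\ell_1^2+\dots+\ell_r^2$, where the $\ell_j$ are non-zero real linear forms. Since $(\operatorname{Im}q)^w$ and the $\ell_j^w$ are symmetric, we have
\begin{equation}\label{diss}
\re(Qu,u)=-\sum_{j=1}^r\|\ell_j^wu\|^2\leq 0
\end{equation}
for $u\in\mathcal S(\rr^n)$, and by density for $u\in B$. So $Q$ is dissipative. Its Hilbert space adjoint is also dissipative. Indeed, by (\ref{domain}) for $\bar q$, this adjoint is a restriction of $\bar q^{\,w}:B\to\lde$, and $\re\bar q=\re q$. A closed densely defined operator which is dissipative together with its adjoint generates a strongly continuous contraction semigroup (Lumer--Phillips, \cite[Chapter~1, Corollary~4.4]{pazy}). We denote this semigroup by $e^{tQ}$, $t\geq0$.

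\subsection{Statement of the main result}
We shall prove the following result, which is the main theorem of \cite{PS}.

\begin{theorem}[Pravda-Starov]\label{main}
Let $n\geq1$ and let $q:\rr^{2n}\to\cc$ be an elliptic quadratic form with $\re q\leq0$ and $\re q\not\equiv0$. Then $Q=q^w$ generates a contraction semigroup on $\lde$, and there are constants $M,a>0$ such that
$$\|e^{tQ}\|_{\mathcal L(L^2)}\leq Me^{-at},\qquad t\geq0.$$
\end{theorem}

\subsection{Remarks on the result and on earlier proofs}
The proof in \cite{PS} distinguishes two cases. If the Hamilton map of $\re q$ is not nilpotent, Heisenberg's inequality shows that $-(\re q)^w$ has a positive lower bound, and the decay is immediate. In the nilpotent case, Pravda-Starov splits off the real eigenvalues of the Hamilton map of $q$ and proves that the remaining symbol is of finite order. He then applies a subelliptic estimate of Dencker, Sj\"ostrand and Zworski, and represents the semigroup by a contour integral.

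Hitrik and Pravda-Starov \cite{HPS} extended the theorem to symbols with a symplectic singular space. They split this space off, average $\re q$ along the Hamilton flow of $\operatorname{Im}q$, and prove by an FBI transform that the remaining semigroup is compact. After the same splitting, the decay can also be deduced from the Fock space normal form of Aleman and Viola \cite{AV}, or from the estimates of Hitrik, Pravda-Starov and Viola \cite{HPSV}. Another route is the polar decomposition of Alphonse and Bernier \cite{AB}, which rests on H\"ormander's calculus of Fourier integral operators with complex phase. These works contain much more than Theorem~\ref{main}, for instance smoothing effects and sharp rates. The rate obtained below is explicit, but we do not claim that it is optimal.

The closest to our argument is \cite{HPSV}, where $\|Ae^{tQ}u\|$ is estimated for $A\in V$ by an energy method. It uses a hypocoercive functional built from a whole chain of iterated brackets. Here the single identity (\ref{double}) is enough.

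\subsection{Structure of the proof}
Let $L=\ell_1^w$ and $u(t)=e^{tQ}u_0$. By (\ref{diss}), the energy lost between the times $0$ and $1$ controls $Lu(s)$ for $0\leq s\leq1$. We transport this information to time $1$, where it controls $L_tu(1)$ for a curve of operators $L_t\in V$ (Lemma~\ref{transport}). Ellipticity forces some of these operators not to commute, so they cannot all be small on the same unit vector (Lemma~\ref{uncertainty}). A fixed fraction of the energy is therefore lost in each unit of time.

Each ingredient is classical. The $L_t$ are the linear invariants of quadratic Hamiltonians, which go back at least to Malkin, Man'ko and Trifonov \cite{MMT} (see also \cite{suslov}); for the free Schr\"odinger equation they are the Galilean operators. Integrating over $t$ is an analogue of the averaging in \cite{HPS}. Lemma~\ref{uncertainty} is a variant of the Heisenberg--Robertson inequality \cite{robertson}, and the last step is the usual passage from observability to decay, as in \cite{haraux}. Our contribution is to combine them so that the easy argument of the non-nilpotent case in \cite{PS} covers every case.

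\section{Proof of Theorem \ref{main}}

Generation was proved above. Since $\re q\not\equiv0$, we have $r\geq1$ in (\ref{diss}), and we may set
$$L=\ell_1^w=\alpha\cdot x+\beta\cdot D,\qquad (\alpha,\beta)\in\rr^{2n}\setminus\{0\}.$$
Let $L_t=\exp(t\ad Q)L\in V$. This is just the exponential of a matrix applied to a vector, and
\begin{equation}\label{flow}
\frac{d}{dt}L_t=[Q,L_t],\qquad L_0=L.
\end{equation}

\subsection{Transport of the dissipation}

\begin{lemma}\label{transport}
Let $u_0\in\mathcal S(\rr^n)$ and $u(t)=e^{tQ}u_0$. Then $u(t)\in B$ for all $t\geq0$, and
$$2\int_0^1\|L_tu(1)\|^2\,dt\leq\|u_0\|^2-\|u(1)\|^2.$$
\end{lemma}

\begin{proof}
Both $u_0$ and $Qu_0$ lie in the domain of $Q$. Hence $u(t)\in B$, and both $u(t)$ and $Qu(t)=e^{tQ}Qu_0$ are $C^1$ functions of $t$ with values in $\lde$. In other words, $u\in C^1([0,\infty),B)$.

Fix $s\in[0,1]$ and put $w(t)=L_{t-s}u(t)$ for $s\leq t\leq1$. Then $w$ is $C^1$ with values in $\lde$, and (\ref{flow}) gives
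$$w'(t)=[Q,L_{t-s}]u(t)+L_{t-s}Qu(t)=q^ww(t)$$
in the sense of distributions on $\rr^n$. The left-hand side is in $\lde$, so $w(t)\in B$ by (\ref{domain}). By (\ref{diss}), $\frac{d}{dt}\|w\|^2=2\re(Qw,w)\leq0$. Comparing the times $1$ and $s$, and then using (\ref{diss}) for $u(s)$, we get
$$2\|L_{1-s}u(1)\|^2\leq2\|Lu(s)\|^2\leq-\frac{d}{ds}\|u(s)\|^2.$$
It remains to integrate over $s\in[0,1]$.
\end{proof}

\subsection{An uncertainty inequality}

\begin{lemma}\label{uncertainty}
There is a constant $c>0$ such that
$$\int_0^1\|L_tv\|^2\,dt\geq c\,\|v\|^2,\qquad v\in B.$$
\end{lemma}

\begin{proof}
The commutators $[L_s,L_t]$ and $[L_t,L_t^*]$ are numbers that depend smoothly on $s$ and $t$. Set
$$\gamma=\Big(\int_0^1\!\!\int_0^1\big|[L_s,L_t]\big|^2\,ds\,dt\Big)^{1/2},\qquad \kappa=\int_0^1[L_t,L_t^*]\,dt.$$
By (\ref{flow}), (\ref{double}) and the ellipticity of $q$,
$$\frac{d}{ds}[L_s,L_0]\Big|_{s=0}=\big[[Q,L],L\big]=-2\,q(-\beta,\alpha)\neq0.$$
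So $[L_s,L_t]$ does not vanish identically on $[0,1]^2$, and $\gamma>0$.

By density and homogeneity, we may take $v\in\mathcal S(\rr^n)$ with $\|v\|=1$. Let $I=\int_0^1\|L_tv\|^2dt$. Since $\|L_t^*v\|^2-\|L_tv\|^2=[L_t,L_t^*]$, the number $\kappa$ is real and $\int_0^1\|L_t^*v\|^2dt=I+\kappa$. Moreover,
$$\big|[L_s,L_t]\big|=\big|(L_tv,L_s^*v)-(L_sv,L_t^*v)\big|\leq\|L_tv\|\,\|L_s^*v\|+\|L_sv\|\,\|L_t^*v\|.$$
Taking norms in $L^2([0,1]^2)$ gives $\gamma\leq2\sqrt{I(I+\kappa)}$. As $I\geq0$, this implies
$$I\geq c:=\tfrac12\big(\sqrt{\kappa^2+\gamma^2}-\kappa\big)>0,$$
and $c$ does not depend on $v$.
\end{proof}

\subsection{Exponential decay of the norm}
Let $u_0\in\mathcal S(\rr^n)$. Lemma~\ref{transport} and Lemma~\ref{uncertainty}, with $v=e^{Q}u_0$, give
$$(1+2c)\,\|e^{Q}u_0\|^2\leq\|u_0\|^2.$$
By density, $\|e^{Q}\|_{\mathcal L(L^2)}\leq e^{-a}$ with $a=\frac12\log(1+2c)>0$. Since the semigroup is contractive,
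$$\|e^{tQ}\|_{\mathcal L(L^2)}\leq\|e^{Q}\|_{\mathcal L(L^2)}^{\lfloor t\rfloor}\leq e^{a}e^{-at},\qquad t\geq0.$$
This proves Theorem~\ref{main} with $M=e^a$. \qed

\begin{thebibliography}{99}

\bibitem{AV} A.~Aleman, J.~Viola, \textit{On weak and strong solution operators for evolution equations coming from quadratic operators}, J. Spectr. Theory 8 (2018), arXiv:1409.1262.

\bibitem{AB} P.~Alphonse, J.~Bernier, \textit{Polar decomposition of semigroups generated by non-selfadjoint quadratic differential operators and regularizing effects}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023), arXiv:1909.03662.

\bibitem{haraux} A.~Haraux, \textit{Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps}, Portugal. Math. 46 (1989), 245--258.

\bibitem{HPS} M.~Hitrik, K.~Pravda-Starov, \textit{Spectra and semigroup smoothing for non-elliptic quadratic operators}, Math. Ann. 344 (2009), arXiv:0712.0819.

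\bibitem{HPSV} M.~Hitrik, K.~Pravda-Starov, J.~Viola, \textit{Short-time asymptotics of the regularizing effect for semigroups generated by quadratic operators}, Bull. Sci. Math. 141 (2017), arXiv:1510.01992.

\bibitem{MMT} I.~A.~Malkin, V.~I.~Man'ko, D.~A.~Trifonov, \textit{Coherent states and transition probabilities in a time-dependent electromagnetic field}, Phys. Rev. D 2 (1970), 1371--1385.

\bibitem{pazy} A.~Pazy, \textit{Semigroups of linear operators and applications to partial differential equations}, Springer, 1983.

\bibitem{PS} K.~Pravda-Starov, \textit{Contraction semigroups of elliptic quadratic differential operators}, Math. Z. 259 (2008), arXiv:0705.0950.

\bibitem{robertson} H.~P.~Robertson, \textit{The uncertainty principle}, Phys. Rev. 34 (1929), 163--164.

\bibitem{shubin} M.~A.~Shubin, \textit{Pseudodifferential operators and spectral theory}, 2nd ed., Springer, 2001.

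\bibitem{suslov} S.~K.~Suslov, \textit{Dynamical invariants for variable quadratic Hamiltonians}, Phys. Scr. 81 (2010), arXiv:1002.0144.

\end{thebibliography}

\end{document}
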